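\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\pof}{\noindent{\em Proof: }}
\newcommand{\s}[1]{\mathcal{#1}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\Ber}{\operatorname{Ber}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Dual canonical bases via a grading]
{A short construction of the dual canonical bases of the quantum
general linear supergroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of H.~Zhang and R.~B.~Zhang on
the existence and uniqueness of dual canonical bases of
${\s O}_q(GL_{m\mid n})$. Conjugation by the quantum determinant of
the upper left block defines a $\Z$-grading of this algebra. The
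commutation relations and the bar invariance needed for the
construction are obtained by taking homogeneous components. The bases
are permuted by the quantum Berezinian, and so they descend to
${\s O}_q(SL_{m\mid n})$.
\end{abstract}
\maketitle

\section{Introduction}

The theory of canonical bases goes back to Lusztig \cite{lu1} and
Kashiwara \cite{k}. Parts of it have since been carried over to the
general linear Lie superalgebra. For example, Du and Rui \cite{dr}
treated the quantum Schur superalgebras, and Du and Gu \cite{dg} the
positive and negative parts of $U_q({\mathfrak{gl}}_{m|n})$. On the
side of function algebras, Manin \cite{manin} defined the algebra
${\s O}_q(M_{m\mid n})$ of a quantum supermatrix
$X=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$.
Inverting the quantum determinants of $A$ and $D$ gives
${\s O}_q(GL_{m\mid n})$ \cite{phung, f}. H.~Zhang and R.~B.~Zhang
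\cite[Theorems 4.15 and 4.16]{zz} constructed two dual canonical bases
of this algebra and showed that the quantum Berezinian permutes each
of them.

The proof in \cite{zz} is the only one known to us. Much of it
concerns the Schur complement $D'=D-CA^{-1}B$. It uses the fact, found
in \cite{phung}, that $D'$ is a quantum matrix. The commutation rules
of $\det_qA$ and $\det_{q^{-1}}D'$ come from an induction on Laplace
expansions and from the $R$-matrix relations of \cite{zhangrb} between
$X$ and $X^{-1}$. Another calculation with minors shows that $D'$ is
bar invariant. The statement about the Berezinian is deduced from
theorems of \cite{zhanghc} on multiplying a dual canonical basis by
quantum minors; see \cite[Theorem 4.1]{jz} for the work behind a
result of that kind.

Our aim is to prove the same theorems, for the same bases, without
these ingredients. We check in a few lines that $\det_qA$ commutes
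with $D'$. It follows that
\[D=D'+CA^{-1}B\]
is the decomposition of $D$ into eigenvectors for conjugation by
$\det_qA$. The eigenspaces form a grading which the bar involution
preserves. Hence $D'$ is bar invariant, and all the relations among
$A,B,C,D'$ are the lowest components of the relations among $A,B,C,D$.
We then apply Lusztig's lemma in the subalgebra generated by
$A,B,C,D'$ and translate the result by powers of the two determinants.
Invariance under the Berezinian is immediate from this description.
The proof quotes only Manin's monomial basis and three standard
properties of the ordinary quantum determinant. The results are
Theorems \ref{basis} and \ref{invariance}. Two signs in a normalizing
exponent of \cite{zz} must be corrected, as explained in Remark
\ref{signs}.

The index set and the auxiliary elements which enter the statement are
those of \cite{zz}, as is the use of Lusztig's lemma. Computing with
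determinants in a quantum exterior algebra is a standard device
\cite{manin, pw}. Gradings defined by conjugation with a quantum minor
occur in the study of quantum Grassmannians \cite{ll}, and our use of
one is analogous to Koszul's splitting of a supermanifold by a grading
vector field \cite{ko}.

Section \ref{CA} fixes notation and treats the two quantum
determinants. The grading is introduced and applied in Section
\ref{QG}. Section \ref{BASES} contains the construction of the bases.

\section{The algebra of a quantum supermatrix}\label{CA}

\subsection{Relations and monomials}

Fix $m,n\ge1$. We work over ${\mathbb Q}(q)$ and put $v=q^2$ and
${\s Z}=\Z[q,q^{-1}]$; nothing changes over ${\mathbb C}(q)$. Let
$[i]=0$ for $1\le i\le m$ and $[i]=1$ for $m<i\le m+n$. The indices
$\mu,\nu$ always exceed $m$. The superalgebra
${\s R}={\s O}_q(M_{m\mid n})$ has generators $x_{ij}$ of parity
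$[i]+[j]$ and the following relations, in which $i<k$ and $j<l$:
\begin{align}
x_{ij}^2&=0\quad\text{if $x_{ij}$ is odd},\label{r0}\\
x_{ij}x_{il}&=\varepsilon\, v^{(-1)^{[i]}}x_{il}x_{ij},\label{r1}\\
x_{ij}x_{kj}&=\varepsilon\, v^{(-1)^{[j]}}x_{kj}x_{ij},\label{r2}\\
x_{il}x_{kj}&=\varepsilon\, x_{kj}x_{il},\label{r3}\\
x_{ij}x_{kl}&=\varepsilon\, x_{kl}x_{ij}
 +(-1)^{[k][j]+[k][l]+[j][l]}(v-v^{-1})x_{il}x_{kj}.\label{r4}
\end{align}
Here $\varepsilon=-1$ if both generators on the left are odd, and
$\varepsilon=1$ otherwise. We write
$(x_{ij})=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$
with $A$ of size $m\times m$. The rules
\[\bar q=q^{-1},\qquad \overline{x_{ij}}=x_{ij},\qquad
\overline{fg}=(-1)^{[f][g]}\bar g\bar f,\]
where $[f]$ is the parity of $f$, respect the relations. They define
the {\em bar involution} of ${\s R}$.

Divide a matrix $M=(m_{ij})\in M_{m+n}(\Z_+)$ into blocks
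$\left(\begin{smallmatrix}M_1&M_2\\M_3&M_4\end{smallmatrix}\right)$ in
the same way, and let $|M|$ be the sum of all entries of $M_2$ and
$M_3$. Let $\M$ be the set of those $M$ for which $M_2$ and $M_3$ have
entries in $\{0,1\}$. Put $x^M=\prod x_{ij}^{m_{ij}}$, with the pairs
$(i,j)$ in lexicographic order. Thus $x^M=0$ for $M\notin\M$. Finally,
set
\begin{align*}
\Delta={\det}_qA&=\sum_{\sigma\in S_m}(-v)^{l(\sigma)}
 x_{1\sigma(1)}\cdots x_{m\sigma(m)},\\
\nabla={\det}_{q^{-1}}D&=\sum_{\sigma\in S_n}(-v)^{-l(\sigma)}
 x_{m+1,m+\sigma(1)}\cdots x_{m+n,m+\sigma(n)}.
\end{align*}
These are the facts that we quote.

\begin{Thm}\label{quoted}
\begin{enumerate}
\item {\rm(\cite{manin})} The $x^M$ with $M\in\M$ form a basis of
${\s R}$.
\item {\rm(\cite[Chapter 4]{pw})} The determinant $\Delta$ of the
ordinary quantum matrix $A$ commutes with the entries of $A$. It
equals the determinant of the quantum matrix $A^t$. There is a matrix
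$A^\#$, with entries polynomial in those of $A$, such that
$AA^\#=A^\#A=\Delta\cdot 1$.
\end{enumerate}
\end{Thm}

Let $E_{ij}$ be the matrix units. If $i<k$, $j<l$ and
$m_{ij}m_{kl}\ne0$, we call the passage from $M$ to
$M-E_{ij}-E_{kl}+E_{il}+E_{kj}$ a {\em move}. As in \cite{zz}, write
$T<M$ if $T$ is reached from $M$ by one or more moves in
$M_{m+n}(\Z_+)$. A move preserves row and column sums, and it lowers a
matrix in the lexicographic order obtained by reading the entries row
by row. So $<$ is a partial order with finitely many elements below
any given one. Clearly $T<M$ implies $T+U<M+U$. A move raises $|M|$ by
$2$ if $i,j\le m<k,l$, and otherwise it preserves $|M|$.

\begin{Lem}\label{sort}
Let elements $t_{ij}$ of an algebra satisfy \eqref{r0}--\eqref{r4},
where the last term of \eqref{r4} may be omitted for some choices of
the indices. A word containing each letter $t_{ij}$ exactly $m_{ij}$
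times lies in
\[\pm v^c\,t^M+\sum_{T<M}{\s Z}\,t^T,\]
where $\pm v^c$ is the factor produced by sorting the word with the
last term of \eqref{r4} ignored. In particular, a word with more than
$2mn$ odd letters is zero.
\end{Lem}

\pof Sort the word by interchanging adjacent letters. Each extra term
arising from \eqref{r4} is a ${\s Z}$-multiple of a word whose matrix
is obtained from $M$ by a move, so induction applies. If $|M|>2mn$,
then no $T\le M$ belongs to $\M$. \qed

\medskip

For $0\ne f\in{\s R}$, let $\lead(f)$ be the lexicographically largest
$M\in\M$ such that $x^M$ occurs in $f$. By the lemma, if
$\lead(f)+\lead(g)\in\M$, then
\begin{equation}\label{lead}
fg\ne0\quad\text{and}\quad \lead(fg)=\lead(f)+\lead(g).
\end{equation}
Put $I=\sum_{i\le m}E_{ii}$ and $I'=\sum_{\mu}E_{\mu\mu}$. Any
permutation is reached from the identity by creating inversions one at
a time, so
\begin{equation}\label{detlead}
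\Delta\in x^I+\sum_{T<I}{\s Z}\,x^T,\qquad
\nabla\in x^{I'}+\sum_{T<I'}{\s Z}\,x^T.
\end{equation}

\subsection{The two determinants}

By \eqref{r3} and \eqref{r4},
\begin{equation}\label{comm}
x_{ij}x_{kl}-x_{kl}x_{ij}=(v-v^{-1})x_{kj}x_{il}
\qquad(i,j\le m,\ i<k,\ j<l),
\end{equation}
and the two generators on the right commute unless $k,l>m$. Let
$\Lambda$ be the algebra generated by $\xi_1,\dots,\xi_m$ with
$\xi_j^2=0$ and $\xi_l\xi_j=-v\xi_j\xi_l$ for $j<l$, and put
$\omega=\xi_1\cdots\xi_m\neq0$. In the ordinary tensor product
${\s R}\otimes\Lambda$, with no sign rule, define
\[\eta_i=\sum_{j\le m}x_{ij}\xi_j\qquad(1\le i\le m+n).\]
Then $\eta_1\cdots\eta_m=\Delta\omega$. Comparing coefficients of
$\xi_j\xi_l$ by means of \eqref{r1} and \eqref{comm} gives
\begin{equation}\label{eta}
\eta_i^2=0,\qquad \eta_k\eta_i=-v\eta_i\eta_k
\qquad(i\le m,\ i<k\le m+n).
\end{equation}

\begin{Lem}\label{dets}
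The elements $\Delta$ and $\nabla$ are bar invariant, and commute with
the entries of $A$ and of $D$ respectively. For every odd generator
$x$ we have $\Delta x=vx\Delta$ and $\nabla x=vx\nabla$.
\end{Lem}

\pof Expanding $\eta_m\cdots\eta_1=(-v)^{m(m-1)/2}\Delta\omega$ gives
\begin{equation}\label{reverse}
\Delta=\sum_{\sigma}(-v)^{-l(\sigma)}
x_{m\sigma(m)}\cdots x_{1\sigma(1)}=\overline{\Delta}.
\end{equation}
For $i,k\le m$ the relations give
\begin{equation}\label{etaB}
\eta_ix_{k\nu}=\begin{cases}
x_{k\nu}\eta_i,&i>k,\\
v\,x_{k\nu}\eta_i,&i=k,\\
x_{k\nu}\eta_i+(v-v^{-1})x_{i\nu}\eta_k,&i<k.\end{cases}
\end{equation}
Carry $x_{k\nu}$ to the left in $\eta_1\cdots\eta_mx_{k\nu}$. Each
extra term ends in $\eta_k\eta_{i+1}\cdots\eta_m$ with $i<k$, which is
zero by \eqref{eta}. Hence $\Delta x_{k\nu}=vx_{k\nu}\Delta$. The
relations used here for $A,B$ also hold for $A^t,C^t$, so
$\Delta x_{\mu k}=vx_{\mu k}\Delta$ by Theorem \ref{quoted}(2).

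Put $i'=m+n+1-i$. The substitution $x_{ij}\mapsto x_{i'j'}$ reverses
both the order and the parities of the indices, and carries the
relations of ${\s O}_q(M_{n\mid m})$ to those of ${\s R}$. For
\eqref{r4} this uses \eqref{r3} and the congruence
\[([i]+[j])([k]+[l])+([i]+[l])([k]+[j])
\equiv([i]+[k])([j]+[l])\pmod 2.\]
The resulting isomorphism commutes with the bar involution. It sends
the determinant of the upper left block, written in the form
\eqref{reverse}, to $\nabla$. The assertions about $\nabla$ therefore
follow from those about $\Delta$. \qed

\section{A grading of the quantum general linear supergroup}\label{QG}

By definition, ${\s O}={\s O}_q(GL_{m\mid n})$ is the localization of
${\s R}$ at the multiplicative set ${\s S}$ generated by $\Delta$ and
$\nabla$. For completeness we check that it contains ${\s R}$.

\begin{Lem}
${\s S}$ is a left and right Ore set of non-zero-divisors.
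\end{Lem}

\pof By \eqref{lead} and \eqref{detlead}, neither $\Delta$ nor
$\nabla$ is a zero divisor. Let $J_k$ be the span of the words with at
least $k$ odd letters, so that $J_{2mn+1}=0$. By \eqref{comm}, the
entries of $A$ commute with those of $D$ modulo $J_2$. If
$s\in{\s S}$ is a product of $r$ determinants, Lemma \ref{dets} thus
gives $sf-v^{kr}fs\in J_{k+1}$ for $f\in J_k$. The commuting operators
$L_s,R_s$ of left and right multiplication by $s$ therefore satisfy
$\prod_{k=0}^{2mn}(L_s-v^{kr}R_s)=0$. Expanding the product shows that
$s^{2mn+1}f\in{\s R}s$ and $fs^{2mn+1}\in s{\s R}$ for all
$f\in{\s R}$. \qed

\medskip

The bar involution fixes $\Delta$ and $\nabla$, so it extends to
${\s O}$. Define
\[{\s O}_k=\{f\in{\s O}\mid \Delta f=v^kf\Delta\}\qquad(k\in\Z),\]
and say that the elements of ${\s O}_k$ have {\em degree} $k$. These
are eigenspaces of an algebra automorphism. Hence their sum is direct,
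and ${\s O}_k{\s O}_l\subset{\s O}_{k+l}$. Each ${\s O}_k$ is stable
under the bar involution, because $\Delta f=v^kf\Delta$ implies
$\bar f\Delta=v^{-k}\Delta\bar f$.

The entries of $A$ and of $A^{-1}=\Delta^{-1}A^\#$ have degree $0$,
and those of $B$ and $C$ have degree $1$. So the entries $w_{\mu\nu}$
of $CA^{-1}B$ have degree $2$. Let $y_{\mu\nu}=x_{\mu\nu}-w_{\mu\nu}$
be the entries of $D'=D-CA^{-1}B$.

\begin{Prop}\label{key}
The elements $y_{\mu\nu}$ have degree $0$.
\end{Prop}

\pof By \eqref{comm} we have
$\eta_ix_{\mu\nu}-x_{\mu\nu}\eta_i=(v-v^{-1})\eta_\mu x_{i\nu}$ for
$i\le m$. The Leibniz rule and the first line of \eqref{etaB} give
\[(\Delta x_{\mu\nu}-x_{\mu\nu}\Delta)\,\omega=(v-v^{-1})\sum_{i\le m}
\eta_1\cdots\eta_{i-1}\,\eta_\mu\,\eta_{i+1}\cdots\eta_m\,x_{i\nu}.\]
Write $CA^{-1}=(u_{\mu k})$, so that
$\eta_\mu=\sum_{k\le m}u_{\mu k}\eta_k$. In the $i$th summand, bring
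$\eta_\mu$ to the front by \eqref{eta} and substitute this expression.
Only the term $k=i$ survives. Returning $\eta_i$ to the $i$th place
cancels the factor $(-v)^{1-i}$ just acquired, so the summand equals
$u_{\mu i}\Delta x_{i\nu}\,\omega=v\,u_{\mu i}x_{i\nu}\Delta\,\omega$.
Therefore
\begin{equation}\label{keyeq}
\Delta x_{\mu\nu}-x_{\mu\nu}\Delta=(v^2-1)w_{\mu\nu}\Delta
=\Delta w_{\mu\nu}-w_{\mu\nu}\Delta,
\end{equation}
which is the assertion. \qed

\medskip

Set
\[(z_{ij})=\begin{pmatrix}A&B\\C&D'\end{pmatrix},\qquad
\Delta'={\det}_{q^{-1}}D',\]
and let ${\s P}$ be the subalgebra generated by the $z_{ij}$. The even
$z_{ij}$ have degree $0$ and the odd ones have degree $1$. The next
proposition takes the place of the calculations with $D'$ in
\cite{phung} and in \cite[Propositions 3.4 and 4.10]{zz}.

\begin{Prop}\label{relations}
\begin{enumerate}
\item The $z_{ij}$ satisfy \eqref{r0}--\eqref{r4}, except that the
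last term of \eqref{r4} is omitted when $i,j\le m<k,l$.
\item The $z_{ij}$ and $\Delta'$ are bar invariant.
\item $\Delta'$ commutes with the even $z_{ij}$, and
$\Delta'z_{ij}=vz_{ij}\Delta'$ for the odd $z_{ij}$.
\end{enumerate}
\end{Prop}

\pof By Proposition \ref{key}, a word in the $x_{ij}$ with $r$ odd
letters is the sum of the same word in the $z_{ij}$, which has degree
$r$, and of terms of higher degree.

(1) In each defining relation take the component of degree $r$, where
$r$ is the number of odd letters on the left side. Every word in the
relation has $r$ odd letters, except the last word of \eqref{r4} when
$i,j\le m<k,l$, which has more.

(2) The elements $y_{\mu\nu}$ and $\Delta'$ are the components of
degree $0$ of the bar invariant elements $x_{\mu\nu}$ and $\nabla$.

(3) For the entries of $A$ this follows from (1). For the others, take
lowest components in the identities for $\nabla$ in Lemma \ref{dets}.
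\qed

\medskip

The first sentence of part (2) below is known from \cite{phung}. The
grading gives a brief proof of it.

\begin{Prop}\label{structure}
\begin{enumerate}
\item The ordered monomials $z^M$ with $M\in\M$ form a basis of
${\s P}$.
\item $\Delta'$ is invertible, and ${\s O}$ is generated by ${\s P}$,
$\Delta^{-1}$ and $\Delta'^{-1}$. Consequently
\[{\s O}=\bigcup_{r\ge0}{\s P}(\Delta\Delta')^{-r}
=\bigoplus_{k=0}^{2mn}{\s O}_k,\]
and $\Delta'f=v^kf\Delta'$ for all $f\in{\s O}_k$.
\end{enumerate}
\end{Prop}

\pof (1) The monomials span ${\s P}$ by Lemma \ref{sort}. By
\eqref{keyeq},
\[(v^2-1)\,y_{\mu\nu}\Delta=v^2x_{\mu\nu}\Delta-\Delta x_{\mu\nu},\]
so $y_{\mu\nu}\Delta\in{\s R}$ and
$\lead(y_{\mu\nu}\Delta)=I+E_{\mu\nu}$. For large $r$, the element
$z^M\Delta^r$ is, up to a power of $v$, a product of entries of
$A,B,C$ and of factors $y_{\mu\nu}\Delta$ and $\Delta$. Hence it lies
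in ${\s R}$, and $\lead(z^M\Delta^r)=M+rI$ by \eqref{lead}. Taking one
$r$ for any finite set of matrices $M$ proves linear independence.

(2) The subalgebra ${\s Q}=\bigcup_r{\s P}\Delta^{-r}$ contains
${\s R}$ and lies in degrees $0,\dots,2mn$. Its element
$h=\nabla-\Delta'$ has only components of positive degree, so
$h^{2mn+1}=0$. Thus $\nabla^{2mn+1}$ belongs to the ideal
$\Delta'{\s Q}={\s Q}\Delta'$ of ${\s Q}$, and $\Delta'$ is invertible
in ${\s O}$. The subalgebra $\bigcup_r{\s P}(\Delta\Delta')^{-r}$
contains ${\s Q}$ and also lies in degrees $0,\dots,2mn$. So
$\Delta'^{-1}h$ is nilpotent, and $\nabla=\Delta'(1+\Delta'^{-1}h)$ is
invertible in this subalgebra, which is therefore all of ${\s O}$. The
last assertion follows from Proposition \ref{relations}(3). \qed

\medskip

In particular, the quantum Berezinian $\Ber_q=\Delta\Delta'^{-1}$ (see
\cite{phung, zz} for this form of it) is central. Define linear
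bijections $\alpha,\beta$ of ${\s O}$ by
\[\alpha f=q^{-k}\Delta f=q^kf\Delta,\qquad
\beta f=q^{-k}\Delta'f=q^kf\Delta'\qquad(f\in{\s O}_k).\]
They preserve degrees and commute with each other. Comparing the two
expressions for each shows that they commute with the bar involution.
Moreover,
\begin{equation}\label{shift}
{\s O}=\bigcup_{r\ge0}(\alpha\beta)^{-r}{\s P},\qquad
\alpha\beta^{-1}f=\Ber_q f\quad(f\in{\s O}).
\end{equation}

\section{Construction of the bases}\label{BASES}

Throughout this section $p$ is either $q$ or $q^{-1}$. We recall
Lusztig's lemma \cite[24.2.1]{lu2}, with its usual proof.

\begin{Lem}\label{lusztig}
Let $f_\lambda$ be linearly independent elements of ${\s O}$, indexed
by a poset with finitely many elements below any given one. Suppose
that
$\overline{f_\lambda}\in f_\lambda+\sum_{\kappa<\lambda}{\s Z}f_\kappa$
for all $\lambda$. Then $f_\lambda+\sum_{\kappa}p\Z[p]f_\kappa$
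contains exactly one bar invariant element $b_\lambda$. Only indices
$\kappa<\lambda$ occur in $b_\lambda-f_\lambda$, so the $b_\lambda$
form a basis of the span of the $f_\lambda$.
\end{Lem}

\pof By induction we may write
$\overline{f_\lambda}-f_\lambda=\sum_{\kappa<\lambda}g_\kappa b_\kappa$
with $g_\kappa\in{\s Z}$. Applying the bar involution gives
$\overline{g_\kappa}=-g_\kappa$, so
$g_\kappa=h_\kappa-\overline{h_\kappa}$ with $h_\kappa\in p\Z[p]$.
Take $b_\lambda=f_\lambda+\sum h_\kappa b_\kappa$. In a nonzero bar
invariant combination of the $f_\kappa$, the coefficient at a maximal
index of the support is bar invariant, and so is not in $p\Z[p]$. This
proves uniqueness. \qed

\medskip

For $M\in\M$, the normalized monomial is $z(M)=q^{-e(M)}z^M$, where
\[e(M)=\sum_{i,\ j<l}(-1)^{[i]}m_{ij}m_{il}
+\sum_{j,\ i<k}(-1)^{[j]}m_{ij}m_{kj}.\]

\begin{Def}
An element of $z(M)+\sum_{T\in\M,\,T<M}{\s Z}\,z(T)$ is called monic
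of exponent $M$.
\end{Def}

\begin{Lem}\label{monic}
\begin{enumerate}
\item If $f$ is monic of exponent $M$, then $\bar f$, $\alpha f$ and
$\beta f$ are monic of exponents $M$, $M+I$ and $M+I'$ respectively.
\item Let $L$ be a downward closed subset of $\M$, and for each
$M\in L$ let $f_M$ be monic of exponent $M$. Then the $f_M$ form a
basis of the span of the $z(M)$, $M\in L$. Lemma \ref{lusztig} applies
to them, and each resulting $b_M$ is monic of exponent $M$.
\end{enumerate}
\end{Lem}

\pof (1) By Proposition \ref{relations}(2), $\overline{z^M}$ is the
reversed word, multiplied by $-1$ for each pair of odd letters.
Sorting the word by Lemma \ref{sort} cancels these signs and gives the
leading term $v^{-e(M)}z^M$. So every $\overline{z(M)}$ is monic of
exponent $M$, and the claim for $\bar f$ follows.

By \eqref{detlead} and Lemma \ref{sort}, there is an integer $c$
depending only on $M$ such that $q^c\alpha f$ is monic of exponent
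$M+I$. No sign occurs, since the letters of $\Delta$ are even. Now
$q^c\alpha\bar f$ and $\overline{q^c\alpha f}=q^{-c}\alpha\bar f$ are
both monic of exponent $M+I$, so $c=0$. The same argument applies to
$\beta$.

(2) The $f_M$ and the $z(M)$ are related by a unitriangular matrix
over ${\s Z}$, so this follows from (1). \qed

\medskip

We now define the elements in terms of which the theorem of \cite{zz}
is stated. For $M\in\M$, let $M_{(12)}$, $M_{(3)}$, $M_{(123)}$ and
$M_{(4)}$ be obtained by keeping the indicated blocks of $M$ and
replacing the others by zero. The matrices of each of these four
shapes form a downward closed subset of $\M$, because a move preserves
zero rows, zero columns and the condition $M_4=0$. Denote the $j$th
row sum and column sum of a block by $r_j$ and $c_j$, and put
\begin{align*}
\phi(M)&=-\sum_jc_j(M_1)c_j(M_3),\\
\psi(M)&=\sum_jc_j(M_2)c_j(M_4)+\sum_jr_j(M_3)r_j(M_4).
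\end{align*}
An entry of $D'$ commutes with the entries of $C$ in later rows, so
$z^M=z^{M_{(12)}}z^{M_{(3)}}z^{M_{(4)}}$. The definition of $e(M)$
then gives
\begin{equation}\label{factor}
\begin{split}
z(M_{(123)})&=q^{\phi(M)}z(M_{(12)})\,z(M_{(3)}),\\
z(M)&=q^{\psi(M)}z(M_{(123)})\,z(M_{(4)}).
\end{split}
\end{equation}
By Lemma \ref{sort}, these products remain monic when their factors
are replaced by any monic elements of the same exponents. So Lemma
\ref{monic}(2) defines the following monic elements, in the order
listed:
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
f_\lambda&p&b_\lambda\\ \hline
z(M_{(12)})&q&\Omega_q(M_{(12)})\\
z(M_{(3)})&q^{-1}&\Omega_{q^{-1}}(M_{(3)})\\
z(M_{(4)})&q^{-1}&\Omega_{q^{-1}}(M_{(4)})\\
q^{\phi(M)}\Omega_q(M_{(12)})\,\Omega_{q^{-1}}(M_{(3)})&q&
\Omega_q(M_{(123)})
\end{array}\]
These are the auxiliary elements of \cite[Section 4]{zz}. For
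$a,d\in\Z$, set
\begin{align*}
\Psi(M;a,d)&=\psi(M)+(d-a)|M|,\\
N_{a,d}(M)&=q^{\Psi(M;a,d)}\,\Delta^a\,\Omega_q(M_{(123)})\,
\Omega_{q^{-1}}(M_{(4)})\,\Delta'^{\,d}.
\end{align*}
Moves within any of the four shapes preserve $|\cdot|$. Hence
$N_{0,0}(M)$ has degree $|M|$, and
\begin{equation}\label{N}
N_{a,d}(M)=\alpha^a\beta^dN_{0,0}(M).
\end{equation}

Let $\M^0$ consist of those $M\in\M$ for which each of $M_1$ and $M_4$
has a zero on its diagonal. Following \cite{zz}, order
$\M^0\times\Z^2$ by declaring $(T,a',d')\prec(M,a,d)$ in three cases:
$a'>a$; or $a'=a$ and $d'>d$; or $(a',d')=(a,d)$ and $T<M$.

\begin{Thm}\label{basis}
Let $p=q$ or $p=q^{-1}$. For each $(M,a,d)\in\M^0\times\Z^2$ there is
a unique element $\Omega_{p,a,d}(M)$ of ${\s O}_q(GL_{m\mid n})$ such
that
\begin{enumerate}
\item $\Omega_{p,a,d}(M)$ is bar invariant;
\item $\displaystyle\Omega_{p,a,d}(M)\in N_{a,d}(M)
+\sum_{(T,a',d')\prec(M,a,d)}p\Z[p]\,N_{a',d'}(T)$.
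\end{enumerate}
These elements form a basis $B_p^*$ of ${\s O}_q(GL_{m\mid n})$. The
$N_{a,d}(M)$ with the same indices also form a basis.
\end{Thm}

\pof The map $(M,a,d)\mapsto M+aI+dI'$ is a bijection from
$\M^0\times\Z_+^2$ to $\M$. For $a,d\ge0$, the element $N_{a,d}(M)$ is
monic of exponent $M+aI+dI'$, by \eqref{factor}, \eqref{N} and Lemma
\ref{monic}(1). These elements therefore form a basis of ${\s P}$ to
which Lemma \ref{lusztig} applies. Let $b_U$, $U\in\M$, be the
resulting bar invariant basis of ${\s P}$. We define
\begin{equation}\label{Omega}
\Omega_{p,a,d}(M)=\alpha^a\beta^d\,b_M\qquad(M\in\M^0,\ a,d\in\Z).
\end{equation}

Condition (1) holds because $\alpha$ and $\beta$ commute with the bar
involution. Every $N_{a',d'}(T)$ occurring in $b_M-N_{0,0}(M)$ has
$a',d'\ge0$ and $T+a'I+d'I'<M$, so $(T,a',d')\prec(M,0,0)$. Applying
$\alpha^a\beta^d$ gives (2).

Let $b$ be any element satisfying (1) and (2). For large $r$, all the
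integer indices in the expansion of $(\alpha\beta)^rb$ are
nonnegative. The uniqueness in Lemma \ref{lusztig} then gives
$(\alpha\beta)^rb=b_{M+(a+r)I+(d+r)I'}$, so $b$ is unique.

For the element \eqref{Omega} with $a,d\ge0$ we may take $r=0$. Thus
the $\Omega_{p,a,d}(M)$ with $a,d\ge0$ form a basis of ${\s P}$, and
those with $a,d\ge-r$ form a basis of $(\alpha\beta)^{-r}{\s P}$. By
\eqref{shift}, the whole family is a basis of ${\s O}$. The same
reasoning applies to the $N_{a,d}(M)$. \qed

\begin{Thm}\label{invariance}
We have $\Ber_q\,\Omega_{p,a,d}(M)=\Omega_{p,a+1,d-1}(M)$. Hence
multiplication by $\Ber_q$ permutes $B_p^*$, and the images of the
$\Omega_{p,a,0}(M)$ with $M\in\M^0$ and $a\in\Z$ form a basis of
\[{\s O}_q(SL_{m\mid n})={\s O}_q(GL_{m\mid n})/(\Ber_q-1).\]
\end{Thm}

\pof The formula follows from \eqref{shift} and \eqref{Omega}. It
shows that the $\Omega_{p,a,0}(M)$ form a basis of ${\s O}$ as a
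module over the central subalgebra ${\mathbb Q}(q)[\Ber_q^{\pm1}]$,
which gives the last assertion. \qed

\begin{Rem}\label{signs}\rm
In the arXiv text of \cite{zz}, the formula for $\Psi$ has a minus
sign before $\sum_jr_j(M_3)r_j(M_4)$, and has $-(a+d)$ where we have
$d-a$. The example of $GL_{1\mid1}$ at the end of that paper uses
$d-a$. No choice is involved here. By Lemma \ref{monic} and \eqref{N},
the bar involution is unitriangular on the $N_{a,d}(M)$ with respect
to $\prec$. So $q^cN_{a,d}(M)$ plus lower terms can be bar invariant
only if $c=0$, and our $\Psi$ is the only exponent for which Theorem
\ref{basis} can hold. For instance, when $m=n=1$, the element
$q\,x_{12}y_{22}$ is bar invariant and $q^{-1}x_{12}y_{22}$ is not.
\end{Rem}

\begin{thebibliography}{99}

\bibitem{dg} J. Du and H. Gu, {\em Canonical bases for the quantum
supergroups ${\bf U}({\mathfrak{gl}}_{m|n})$}, arXiv:1410.0757.

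\bibitem{dr} J. Du and H. Rui, {\em Quantum Schur superalgebras and
Kazhdan--Lusztig combinatorics}, arXiv:1010.3800.

\bibitem{f} R. Fioresi, {\em On algebraic supergroups and quantum
deformations}, arXiv:math/0111113.

\bibitem{jz} H. P. Jakobsen and H. Zhang, {\em Double-partition
quantum cluster algebras}, arXiv:1002.2526.

\bibitem{k} M. Kashiwara, {\em On crystal bases of the $q$-analogue of
universal enveloping algebras}, Duke Math. J. {\bf 63} (1991),
465--516.

\bibitem{ko} J.-L. Koszul, {\em Connections and splittings of
supermanifolds}, Differential Geom. Appl. {\bf 4} (1994), 151--161.

\bibitem{ll} S. Launois and T. H. Lenagan, {\em The automorphism group
of the quantum grassmannian}, arXiv:2301.06865.

\bibitem{lu1} G. Lusztig, {\em Canonical bases arising from quantized
enveloping algebras}, J. Amer. Math. Soc. {\bf 3} (1990), 447--498.

\bibitem{lu2} G. Lusztig, {\em Introduction to quantum groups},
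Birkh\"auser, Boston, 1993.

\bibitem{manin} Yu. I. Manin, {\em Multiparametric quantum deformation
of the general linear supergroup}, Comm. Math. Phys. {\bf 123} (1989),
163--175.

\bibitem{pw} B. Parshall and J.-P. Wang, {\em Quantum linear groups},
Mem. Amer. Math. Soc. {\bf 89} (1991), no. 439.

\bibitem{phung} Phung Ho Hai, {\em On the structure of quantum super
groups $GL_q(m|n)$}, arXiv:q-alg/9511023.

\bibitem{zhanghc} H. Zhang, {\em On dual canonical bases},
arXiv:math/0510288.

\bibitem{zz} H. Zhang and R. B. Zhang, {\em Dual canonical bases for
the quantum general linear supergroup}, arXiv:math/0510186.

\bibitem{zhangrb} R. B. Zhang, {\em Structure and representations of
the quantum general linear supergroup}, Comm. Math. Phys. {\bf 195}
(1998), 525--547.

\end{thebibliography}

\end{document}
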